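\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\MSW}{MSW}
\DeclareMathOperator{\err}{err}

\title{Tight Bounds for Privately Releasing Large-Margin Halfspaces\\ and Lipschitz Ridge Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how many records are needed to release the one-dimensional projections of a dataset in the unit ball of $\R^d$ under approximate differential privacy. We treat two standard notions of accuracy. The first is the large-margin halfspace problem of Blum, Ligett and Roth. For error $\alpha$ and margin $\gamma$, with $d\ge\gamma^{-2}\gtrsim\log^2(1/\alpha)$, its sample complexity is $\tilde\Theta\big(\frac{\sqrt d}{\gamma^2\alpha\eps}+\frac1{\gamma^3\alpha^2\eps}\big)$. The second is synthetic data in max-sliced Wasserstein distance, which preserves all Lipschitz functions of all projections. For $d\gtrsim\log(1/\alpha)$, its sample complexity is $\tilde\Theta\big(\frac{\sqrt d}{\alpha^2\eps}\big)$. For both problems, we improve polynomially on the upper and the lower bounds given by the general theory of query release.

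The lower bounds come from a fingerprinting argument with a conjugate prior, in which one ridge query probes many groups of records at once. The algorithms run private multiplicative weights against a Gaussian prior on directions, at several scales.
\end{abstract}

\section{Introduction}

Query release is one of the oldest problems in private data analysis. A curator holds points $x_1,\dots,x_n$ and publishes one summary, from which anyone can later estimate the average of any function in a prescribed family. For Euclidean data, an especially important family consists of the \emph{ridge functions} $x\mapsto f(\ip vx)$. The error rate of a linear classifier, the loss of a generalized linear model and the mean activation of a neuron are all averages of ridge functions. We require the summary to be private in the following sense.

\begin{defn}[\cite{DMNS06}]
A randomized algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-differentially private}, or $(\eps,\delta)$-DP, if $\Pr[\mathcal A(X)\in S]\le e^\eps\Pr[\mathcal A(X')\in S]+\delta$ for every event $S$ and all datasets $X,X'$ of size $n$ that differ in one record.
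\end{defn}

The worst case of query release is well understood. Any family $Q$ of bounded queries on a finite universe $\cX$ can be released to error $\alpha$ from $O\big(\sqrt{\log|\cX|\log(1/\delta)}\,\log|Q|/(\alpha^2\eps)\big)$ records~\cite{HR10}, and some families need this many~\cite{BUV14,LT24}. After discretization, ridge functions on the unit ball $\B\subset\R^d$ have $\log|\cX|\approx d$ and $\log|Q|\gtrsim d$. The general theory therefore asks for at least $d^{3/2}/\alpha^2$ records, while the standard lower bound for releasing the mean is only $\sqrt d/\alpha$~\cite{BUV14,BST14}.

We study two problems that have, to our knowledge, remained inside this gap. Throughout, $\mu$ is the empirical distribution of $x_1,\dots,x_n\in\B$.

The first problem goes back to Blum, Ligett and Roth~\cite{BLR13}. They showed that halfspace queries over a continuous domain cannot be released under pure privacy. They then proposed to let the error depend on the fraction of points near the hyperplane, and gave a mechanism based on random projections. We use the following form of this relaxation.

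\begin{defn}\label{def:margin}
A measurable function $H:\B\times[-1,1]\to\R$ is \emph{$(\alpha,\gamma)$-accurate} for $\mu$ if, for all $(v,\theta)$,
\[\mu(\ip vx\ge\theta+\gamma)-\alpha\ \le\ H(v,\theta)\ \le\ \mu(\ip vx\ge\theta-\gamma)+\alpha .\]
\end{defn}

In particular, every halfspace with no data point within its margin is answered to error $\alpha$. Restricting to unit vectors and to halfspaces through the origin changes the problem only by three extra coordinates and a factor $2$ in $\gamma$.

The second problem concerns synthetic data. Private synthetic data in Wasserstein distance needs exponentially many records in $d$~\cite{BSV24}. A standard way around the curse of dimensionality is to compare projections, using the \emph{max-sliced Wasserstein distance}
\[\MSW(\mu,\nu)=\sup_{v\in\B}\ \sup_{f\ 1\text{-Lipschitz}}\Big|\int f(\ip vx)\,d\mu-\int f(\ip vx)\,d\nu\Big|.\]
Without privacy, $O(1/\alpha^2)$ samples approximate any distribution on $\B$ to within $\alpha$ in this distance, in every dimension~\cite{Boe24}. The question is what privacy adds.

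\subsection{This work}

We give matching upper and lower bounds for both problems. In the informal statements, $\eps\le1$ and $\delta\le1/(200n)$, and $\tilde\Theta$ hides factors polylogarithmic in $1/\alpha$, $1/\gamma$ and $1/\delta$.

\begin{theorem}[Informal, see Theorem~\ref{thm:margin}]\label{thm:margin-informal}
Let $d\ge\gamma^{-2}\gtrsim\log^2(1/\alpha)$. The sample complexity of releasing an $(\alpha,\gamma)$-accurate function with $(\eps,\delta)$-DP is
\[\tilde\Theta\left(\frac{\sqrt d}{\gamma^2\alpha\eps}+\frac1{\gamma^3\alpha^2\eps}\right).\]
\end{theorem}

A margin lets one describe a direction with about $\gamma^{-2}$ bits, so the worst-case formula suggests the answer $\sqrt d/(\gamma^2\alpha^2\eps)$. The true answer is smaller: the factors $\sqrt d$ and $1/\alpha^2$ never multiply. For smaller dimensions, $\log^2(1/\alpha)\lesssim d<\gamma^{-2}$, the lower bound with $d^{-1/2}$ in place of $\gamma$ shows that the general bound $\tilde O(d^{3/2}/(\alpha^2\eps))$ is optimal.

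\begin{theorem}[Informal, see Theorem~\ref{thm:msw}]\label{thm:msw-informal}
Let $d\gtrsim\log(1/\alpha)$. The sample complexity of releasing a distribution $\nu$ with $\MSW(\mu,\nu)\le\alpha$ with $(\eps,\delta)$-DP is
\[\tilde\Theta\left(\frac{\sqrt d}{\alpha^2\eps}\right).\]
\end{theorem}

Equivalently, the optimal error is $d^{1/4}/\sqrt{\eps n}$ up to logarithms. Here the general upper bound is $\tilde O(\sqrt d\,(d+1/\alpha)/(\alpha^2\eps))$, so we save a factor of $d+1/\alpha$. We also raise the lower bound by a factor of about $1/\alpha$.

\paragraph{Implications:} One synthetic distribution, computed from $\tilde O(\sqrt d/(\alpha^2\eps))$ records, preserves the hinge loss and the logistic loss of every linear classifier in $\B$. It also preserves the mean output of every two-layer ReLU network with inner weights in $\B$ and outer weights of $\ell_1$ norm at most $1$. Our lower bound holds already for single ReLU queries. By~\cite{Boe24}, the same number of i.i.d.\ samples suffices to approximate the population as well.

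\paragraph{Limitations:} Our algorithms take exponential time, and we do not determine the logarithmic factors. The lower bounds are for summaries that are accurate on all queries simultaneously. The proof of the first term in Theorem~\ref{thm:margin-informal} queries halfspaces whose margins contain data, so it uses the full strength of Definition~\ref{def:margin}. The proof of the second term only queries halfspaces with empty margins.

\subsection{Additional related work}

Two recent papers study the \emph{sliced} Wasserstein distance, which averages over directions. Rosenblatt, Witter and Musco~\cite{RWM26} reach error $\alpha$ with $\tilde O(1/(\alpha^2\eps))$ records, independently of $d$. Ding, He and Zhu~\cite{DHZ26} find the optimal exponent of $n$ in fixed dimension. Theorem~\ref{thm:msw-informal} shows that controlling the worst direction costs a factor $\sqrt d$ over the former bound. Halfspace counting without a margin in fixed dimension is studied in~\cite{MN12}. Privately \emph{learning} one large-margin halfspace is an easier task, with dimension-free sample complexity~\cite{NUZ20}.

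Fingerprinting lower bounds for query release originate with Bun, Ullman and Vadhan~\cite{BUV14}, who also composed them with reconstruction attacks~\cite{DN03}. Lyu and Talwar~\cite{LT24} give a direct correlation analysis of such compositions. Our Lemma~\ref{lem:fp} is a version of the Beta-prior lemma of Steinke and Ullman~\cite{SU17}. We prove it by replacing the parameter with its posterior mean under a conjugate prior, as Narayanan~\cite{Nar23} does for covariance estimation. The new part of our lower bounds is the way ridge queries supply the correlation that this lemma needs.

Our algorithms build on private multiplicative weights~\cite{HR10,HLM12}, its relative-error variant~\cite{GGK25}, and noisy covariance matrices~\cite{DTTZ14}. Gaussian perturbation of a direction comes from PAC-Bayesian margin bounds~\cite{LS02}. Chaining was used for query release in~\cite{BBNS19}.

\subsection{Roadmap}

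Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:prelim} collects tools. Section~\ref{sec:fp} develops the attack behind the lower bounds. Section~\ref{sec:margin} proves Theorem~\ref{thm:margin-informal}, and Section~\ref{sec:msw} proves Theorem~\ref{thm:msw-informal}. Proofs of the tools are in Appendix~\ref{sec:app}.

\section{Proof Overview}\label{sec:overview}

\paragraph{Fingerprinting with many groups:} Split the records into $N$ groups of size $m$. Each record holds a public label $y_j$ of its group and a secret $z\in\{\pm1\}^D$, where $D\approx d$. Let $\bar z_j$ be the mean secret of group $j$. A private algorithm cannot output a matrix with constant correlation with $(\bar z_j)_j$ unless $m\gtrsim\sqrt D/\eps$. So we want to extract such a matrix from the summary, with $N$ as large as possible.

We split the direction $v$ into two parts, $a$ and $u$, and use a zigzag function $f$. The part $a$ moves group $j$ onto a piece of slope $\chi_j(a)=(-1)^{\ip a{y_j}}$. To first order in $u$, the query then measures $\ip u{\sum_j\chi_j(a)\bar z_j}$. For a typical $u$ this signal is too small to detect. For the best $u$ it is larger by a factor $\sqrt D$, and we find a nearly best $u$ by searching through the summary. Averaging the result against the orthonormal functions $\chi_j$ yields the matrix. This works with $N\approx1/\alpha^2$ for Lipschitz queries, and with $N\approx1/\gamma^2$ for halfspaces.

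\paragraph{Lipschitz ridge functions:} Multiplicative weights pays for the entropy of the queries. Selecting queries against a prior replaces this entropy by a relative entropy. The part of $f$ at scale $2^{-j}$ only needs $v$ up to Gaussian noise of size $2^{-j}$ per coordinate, which costs relative entropy $4^j$ in any dimension. This part has amplitude $2^{-j}$, so it is enough to answer it to relative accuracy $2^j\alpha$. The two effects cancel, and each scale costs about $\sqrt d/\alpha^2$ records.

\paragraph{Large-margin halfspaces:} We first estimate the second moment matrix in operator norm. Beyond the top $2^i$ eigenvectors, every direction has second moment $O(2^{-i})$. So the $i$th dyadic block of eigenvectors moves only about a $2^{-i}/\gamma^2$ fraction of the points by an amount comparable to the margin. We discard the blocks for which this fraction is below $\alpha$, and this step is the only one that depends on $d$. A remaining block has a universe of log-size about $2^i$, but its queries count small sets. A relative-error bound trades these two quantities against each other, so all blocks cost the same.

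\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm, $\log$ for the natural logarithm, and $q(\mu)=\int q\,d\mu$. The letters $c,C$ denote positive absolute constants. The unit ball of an $r$-dimensional space contains a $\tau$-net of size at most $(3/\tau)^r$, for $\tau\le1$.

\paragraph{Concentrated privacy:} We analyze our algorithms with $\rho$-zero-concentrated differential privacy ($\rho$-zCDP), of which we need only the following facts.

\begin{lemma}[\cite{BS16}]\label{lem:zcdp}
An $(\eps_0,0)$-DP algorithm is $\eps_0^2/2$-zCDP. Adding independent $\cN(0,\sigma^2)$ noise to each coordinate of a statistic with $\ell_2$ sensitivity $\Delta$ is $\Delta^2/(2\sigma^2)$-zCDP. The parameter $\rho$ adds under adaptive composition and is preserved by post-processing. A $\rho$-zCDP algorithm is $(\rho+2\sqrt{\rho\log(1/\delta)},\delta)$-DP.
\end{lemma}

So for $\eps\le1$ and $\delta\le1/2$, it suffices to achieve $\rho$-zCDP with $\rho=\eps^2/(16\log(1/\delta))$.

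\paragraph{Multiplicative weights against a prior:} Both of our algorithms call the next lemma.

\begin{lemma}\label{lem:mw}
Let $\log|\cX|\le L$, where $L\ge1$, and let $P_0$ be a public distribution on functions $q:\cX\to[-1,1]$. Let $\kappa\ge1$, $\rho>0$ and $\eta,\xi\in(0,1]$. For distributions $\mu,\nu$ on $\cX$, put
\[\err(\mu,\nu)=\max\Big\{0,\ \sup_{P:\,\KL(P\|P_0)\le\kappa}\ \E_{q\sim P}\big[q(\mu)-q(\nu)-\eta\,q^2(\nu)\big]\Big\}.\]
If $n\ge20\kappa\sqrt L/(\sqrt{\rho\eta}\,\xi^{3/2})$, there is a $\rho$-zCDP algorithm that, on any dataset in $\cX^n$ with empirical distribution $\mu$, outputs $\nu$ with $\E\err(\mu,\nu)\le\xi$.
\end{lemma}

We will specify $P$ and $P_0$ through random parameters that determine $q$. The relative entropy of the parameters bounds that of $q$, by data processing.

\paragraph{Probabilistic bounds:} We use two standard facts. For independent uniform signs $\epsilon_j$, Khintchine's inequality states that $\E|\sum_j\epsilon_ja_j|\ge|a|/\sqrt2$~\cite{Sza76}. A symmetric $d\times d$ matrix with independent $\cN(0,1)$ entries on and above the diagonal has operator norm at most $C\sqrt d$ with probability at least $0.9$~\cite{Ver18}. We also need three elementary propositions.

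\begin{proposition}\label{prop:compare}
Let $\eps\le1$ and let $T,T'$ be random variables in $[-b,b]$. Suppose that $\Pr[T\in S]\le e^\eps\Pr[T'\in S]+\delta$ for all $S$, and the same with $T,T'$ exchanged. Then $\E T\le\E T'+2\eps\E|T'|+2\delta b$.
\end{proposition}

\begin{proposition}\label{prop:mgf}
Let $z$ be uniform on $\{\pm1\}^D$, let $|u|=1$, and let $\varphi$ be an odd function with $|\varphi(r)|\le r^2$. Then $\E e^{\lambda\varphi(\ip uz)}\le e^{2\lambda^2}$ for $0\le\lambda\le1/4$.
\end{proposition}

\begin{proposition}\label{prop:sidon}
If $\binom bk\ge M^3$, there is a set $Y\subset\{0,1\}^b$ of $M$ vectors, each with $k$ ones, such that for every $\Delta\in\R^Y$ and uniform $a\in\{0,1\}^b$,
\[\E_a\Big|\sum_{y\in Y}\Delta_y(-1)^{\ip ay}\Big|\ge|\Delta|/\sqrt3 .\]
\end{proposition}

\section{Fingerprinting with Ridge Queries}\label{sec:fp}

\subsection{Setup and assumptions}

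Fix positive integers $N,m,D$. In this section, $\eps\le1$ and $\delta\le1/(200Nm)$. Draw $p_1,\dots,p_N$ independently and uniformly from $[-1,1]^D$. Given these, draw independent $z_{j,i}\in\{\pm1\}^D$ for $j\le N$ and $i\le m$, with independent coordinates and mean $p_j$. Let $\bar z_j=\frac1m\sum_iz_{j,i}$. Privacy refers to replacing one vector $z_{j,i}$.

\paragraph{The dataset:} Let $y_1,\dots,y_N\in\{0,1\}^B$ be distinct \emph{labels}, each with exactly $K\ge1$ ones. Assume that $1+B+D\le d$ and $Nm\le n$. The dataset consists of the $Nm$ points
\[x_{j,i}=\frac1{\sqrt2}\Big(0,\ \frac{y_j}{\sqrt K},\ \frac{z_{j,i}}{\sqrt D}\Big)\]
and $n-Nm$ copies of $x_0=(-1,0,0)$. Unused coordinates are zero. A private algorithm run on this dataset is private with respect to $z$.

\paragraph{The queries:} Call $(a,u)$ \emph{admissible} if $a\in\{0,1\}^B$, $u\in\R^D$ and $|u|^2\le KB/D$. For such a pair, define
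\[v(a,u)=\frac1{\sqrt3}\Big(1,\ \frac a{\sqrt B},\ \sqrt{\frac D{KB}}\,u\Big)\in\B,\qquad s=\frac1{\sqrt{6KB}}.\]
Then
\begin{equation}\label{eq:embed}
\ip{v(a,u)}{x_{j,i}}=s\big(\ip a{y_j}+\ip u{z_{j,i}}\big),\qquad\ip{v(a,u)}{x_0}\le-\sqrt2\,s .
\end{equation}
Let $g$ be the continuous function that vanishes on $(-\infty,-\frac12]$, has slope $(-1)^l$ on $[l-\frac12,l+\frac12]$ for $l=0,\dots,K$, and is constant afterwards. It is $1$-Lipschitz. By \eqref{eq:embed},
\begin{equation}\label{eq:F}
F(a,u):=\frac1m\sum_{j,i}g\big(\ip a{y_j}+\ip u{z_{j,i}}\big)=\frac nm\int g\Big(\frac{\ip{v(a,u)}x}s\Big)\,d\mu(x).
\end{equation}
Finally, put $\chi_j(a)=(-1)^{\ip a{y_j}}$. These functions are orthonormal for uniform $a$.

\subsection{Correlation requires many records}

\begin{lemma}\label{lem:fp}
Suppose an $(\eps,\delta)$-DP algorithm outputs $W_1,\dots,W_N\in\R^D$ with $\sum_j|W_j|^2\le1$ and $\E\sum_j\ip{W_j}{\bar z_j}\ge\sqrt{ND}/15$. Then $m\ge\sqrt D/(100\eps)$.
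\end{lemma}

\begin{proof}
Let $T_{j,i}=\ip{W_j}{z_{j,i}-p_j}$. The uniform prior is a Beta prior, so $\E[p_j\mid z]=\frac m{m+2}\bar z_j$. Given $z$, the output is independent of $p$, so we may replace $p_j$ by this posterior mean:
\[\sum_{j,i}\E T_{j,i}=m\sum_j\E\ip{W_j}{\bar z_j-p_j}=\frac{2m}{m+2}\sum_j\E\ip{W_j}{\bar z_j}\ge\frac2{45}\sqrt{ND}.\]

Next, fix $(j,i)$. Let $W'$ be the output when $z_{j,i}$ is replaced by a fresh draw with mean $p_j$, and let $T'=\ip{W'_j}{z_{j,i}-p_j}$. Given $p$ and $W'$, the variable $T'$ has mean zero and variance at most $|W_j'|^2$. Hence $\E T'=0$ and $\E|T'|\le\E|W_j'|=\E|W_j|$. Both $T_{j,i}$ and $T'$ are bounded by $2\sqrt D$. By privacy, they satisfy the hypothesis of Proposition~\ref{prop:compare} given $p$ and both inputs, and therefore also unconditionally. So $\E T_{j,i}\le2\eps\E|W_j|+4\delta\sqrt D$. Since $\sum_j|W_j|\le\sqrt N$, summing gives
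\[\frac2{45}\sqrt{ND}\le2\eps m\sqrt N+4\delta Nm\sqrt D\le2\eps m\sqrt N+\frac{\sqrt{ND}}{50}.\]
The claim follows.
\end{proof}

\subsection{Accuracy gives correlation}

Set $c_1=1/40000$.

\begin{proposition}\label{prop:attack}
Let $B\ge\min(N,D)$. Suppose an $(\eps,\delta)$-DP algorithm outputs a function $\hat F$ such that, for every $z$, with probability at least $2/3$,
\[|\hat F(a,u)-F(a,u)|\le c_1\min(N,\sqrt{ND})\quad\text{for all admissible }(a,u).\]
Then $m\ge\sqrt D/(100\eps)$.
\end{proposition}

\begin{proof}
Let $t=\min(1,\sqrt{N/D})/400$ and $U=\{\pm D^{-1/2}\}^D$. The pairs $(a,\pm tu)$ with $u\in U$ are admissible, and the allowed error equals $t\sqrt{ND}/100$. Define
\[\hat u(a)\in\operatorname*{argmax}_{u\in U}\frac{\hat F(a,tu)-\hat F(a,-tu)}{2t},\qquad W_j=\E_a[\chi_j(a)\hat u(a)],\qquad V(a)=\sum_j\chi_j(a)\bar z_j.\]
Bessel's inequality gives $\sum_j|W_j|^2\le1$, and $\sum_j\ip{W_j}{\bar z_j}=\E_a\ip{\hat u(a)}{V(a)}$. By Lemma~\ref{lem:fp}, it suffices to show that $\E\ip{\hat u(a)}{V(a)}\ge\sqrt{ND}/15$ for each fixed $a$. Write
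\[\frac{F(a,tu)-F(a,-tu)}{2t}=\ip u{V(a)}+R(u).\]

\emph{The signal.} Let $S=\max_{u\in U}\ip u{V(a)}=\|V(a)\|_1/\sqrt D$. The coordinates $p_{j,l}$ are independent and symmetric. By the inequalities of Jensen, Khintchine and Cauchy--Schwarz,
\[\E|V(a)_l|\ge\E\Big|\sum_j\chi_j(a)p_{j,l}\Big|\ge\frac{\E\sum_j|p_{j,l}|}{\sqrt{2N}}=\frac{\sqrt N}{2\sqrt2}.\]
Thus $\E S\ge\sqrt{ND}/(2\sqrt2)$.

\emph{The remainder.} For $l\in\{0,\dots,K\}$, the function $h_l(r)=(g(l+r)-g(l-r))/2$ is odd and $1$-Lipschitz, and it equals $(-1)^lr$ for $|r|\le\frac12$. Hence $|h_l(r)-(-1)^lr|\le2(|r|-\frac12)_+\le r^2$. It follows that
\[R(u)=t\sum_j\frac1m\sum_i\varphi_j(\ip u{z_{j,i}})\]
for odd functions $\varphi_j$ with $|\varphi_j(r)|\le r^2$. The groups are independent, and each $z_{j,i}$ is marginally uniform. Jensen's inequality within each group and Proposition~\ref{prop:mgf} give $\E e^{\lambda R(u)/t}\le e^{2N\lambda^2}$ for $0\le\lambda\le1/4$. Since $R$ is odd and $|U|=2^D$, the maximum $R^*=\max_{u\in U}|R(u)|$ satisfies
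\[\E R^*\le t\Big(\frac{D\log2}\lambda+2N\lambda\Big)\le\frac{\sqrt{ND}}{100},\qquad\text{taking }\lambda=\tfrac14\min(1,\sqrt{D/N}).\]

\emph{Conclusion.} When $\hat F$ is accurate, the function maximized by $\hat u(a)$ is within $R^*+\sqrt{ND}/100$ of $\ip u{V(a)}$. In that case $\ip{\hat u(a)}{V(a)}\ge S-2R^*-\sqrt{ND}/50$. In every case $\ip{\hat u(a)}{V(a)}\ge-S$. Given $z$, the first case has probability at least $2/3$. Therefore
\[\E\ip{\hat u(a)}{V(a)}\ge\frac{\E S}3-2\E R^*-\frac{\sqrt{ND}}{50}\ge\Big(\frac1{6\sqrt2}-\frac1{25}\Big)\sqrt{ND}\ge\frac{\sqrt{ND}}{15}.\qedhere\]
\end{proof}

\section{Private Release of Large-Margin Halfspaces}\label{sec:margin}

The formal version of Theorem~\ref{thm:margin-informal} is as follows. We say that an algorithm \emph{succeeds} if, on every dataset in $\B^n$, its output is $(\alpha,\gamma)$-accurate with probability at least $2/3$.

\begin{theorem}\label{thm:margin}
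Let $\alpha,\gamma,\delta\in(0,\frac12]$ and $\eps\in(0,1]$.
\begin{enumerate}
\item[(a)] In every dimension, some $(\eps,\delta)$-DP algorithm succeeds if
\[n\ge C\left(\frac{\sqrt d}{\gamma^2\alpha}+\frac{\log^7(1/(\alpha\gamma))}{\gamma^3\alpha^2}\right)\frac{\sqrt{\log(1/\delta)}}\eps .\]
\item[(b)] Suppose that $\alpha\le c$, that $d\ge\gamma^{-2}\ge C\log^2(1/\alpha)$, and that $\delta\le1/(200n)$. If an $(\eps,\delta)$-DP algorithm succeeds, then
\[n\ge c\left(\frac{\sqrt d}{\gamma^2\alpha}+\frac1{\gamma^3\alpha^2\log^{7/2}(1/\alpha)}\right)\frac1\eps .\]
\end{enumerate}
\end{theorem}

\subsection{Upper bound}

Let $\rho=\eps^2/(16\log(1/\delta))$, and set
\[I=\Big\lceil\log_2\frac{128}{\alpha\gamma^2}\Big\rceil,\qquad\tau=\frac\gamma{8(I+1)},\qquad\sigma=\frac\tau{\sqrt{2\log(8(I+1)/\alpha)}}.\]

\paragraph{Spectral blocks:} Let $\Sigma=\frac1n\sum_kx_kx_k^\top$, which has Frobenius sensitivity at most $\sqrt2/n$. Release $\hat\Sigma$ by adding symmetric Gaussian noise with entries of variance $2/(n^2\rho)$. This is $\rho/2$-zCDP. By the first term in our assumption on $n$, the event
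\[\mathcal E=\{\|\hat\Sigma-\Sigma\|_{op}\le2^{-I-1}\}\]
has probability at least $0.9$. For $0\le i\le I$, let $\Pi_i$ project onto the top $\min(2^i,d)$ eigenvectors of $\hat\Sigma$. Put $\Pi_{-1}=0$ and $\Lambda_i=\Pi_i-\Pi_{i-1}$.

\begin{lemma}\label{lem:blocks}
On $\mathcal E$, for all $v\in\B$ and $0\le i\le I$,
\[\mu\big(|\ip v{x-\Pi_Ix}|>\gamma/4\big)\le\alpha/4,\qquad\mu\big(|\ip v{\Lambda_ix}|>\tau\big)\le2^{2-i}/\tau^2 .\]
\end{lemma}

\begin{proof}
Since $\Sigma$ is positive semidefinite with trace at most $1$, its $(2^i+1)$th eigenvalue is at most $2^{-i}$. By Weyl's inequality, every $u\in\B$ with $\Pi_iu=0$ has
\[u^\top\Sigma u\le2^{-i}+2\|\hat\Sigma-\Sigma\|_{op}\le2^{1-i}.\]
Apply Markov's inequality with $u=v-\Pi_Iv$, and then with $u=\Lambda_iv$, for which $\Pi_{i-1}u=0$. The second bound is trivial for $i=0$.
\end{proof}

\paragraph{A telescoping sum:} Round each $\Lambda_ix$ to a point $x^{(i)}$ of a $\tau$-net in the unit ball of the range of $\Lambda_i$. The tuple $(x^{(0)},\dots,x^{(i)})$ lies in a universe $\cX_i$ with $\log|\cX_i|\le L_i:=2^i\log(3/\tau)$. For $w\in\R^d$, define $S_{-1}=0$ and
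\[S_i(w,x)=S_{i-1}(w,x)+\ip w{x^{(i)}}\,\one\big[|\ip w{x^{(i)}}|>3\tau\big].\]
For $\omega\in\R$, define the following subsets of $\cX_i$:
\[A_i^+(w,\omega)=\{S_{i-1}<\omega\le S_i\},\qquad A_i^-(w,\omega)=\{S_i<\omega\le S_{i-1}\}.\]
Given a query $(v,\theta)$, let $w\sim\cN(v,\sigma^2\mathrm{Id})$ and let $\omega$ be independent and uniform on $[\theta-\tau,\theta+\tau]$. The ideal answer is
\begin{equation}\label{eq:ideal}
H^*(v,\theta)=\E_{w,\omega}\,\mu(S_I\ge\omega)=\Pr[\omega\le0]+\sum_{i=0}^I\E_{w,\omega}\big[\mu(A_i^+)-\mu(A_i^-)\big].
\end{equation}
Let $\pi_i=\min(1,2^{3-i}/\tau^2)$. Since $2^I\le256/(\alpha\gamma^2)$, we have $2^{2-i}/\tau^2\ge\alpha$, and so $\pi_i\ge\alpha$.

\begin{lemma}\label{lem:ideal}
On $\mathcal E$, the function $H^*$ is $(\alpha/2,\gamma)$-accurate. Moreover, $\E_{w,\omega}\,\mu(A_i^\pm)\le\pi_i$ for every query and every $i$.
\end{lemma}

\begin{proof}
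Fix $x$. With probability at least $1-\alpha/4$ over $w$, we have $|\ip{w-v}{x^{(i)}}|\le\tau$ for all $i$. Assume this. Then $|\ip w{x^{(i)}}-\ip v{\Lambda_ix}|\le2\tau$, so the increment $S_i-S_{i-1}$ is within $5\tau$ of $\ip v{\Lambda_ix}$. If also $|\ip v{x-\Pi_Ix}|\le\gamma/4$, then
\[\big|(S_I-\omega)-(\ip vx-\theta)\big|\le5\tau(I+1)+\tau+\gamma/4<\gamma .\]
Together with Lemma~\ref{lem:blocks}, this proves the first claim.

Under the same assumption on $w$, membership in $A_i^\pm$ forces $|\ip w{x^{(i)}}|>3\tau$, and hence $|\ip v{\Lambda_ix}|>\tau$. So $\E\mu(A_i^\pm)\le2^{2-i}/\tau^2+\alpha/4\le2^{3-i}/\tau^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:margin}(a)]
For each $i$, run Lemma~\ref{lem:mw} on the rounded dataset in $\cX_i$, with privacy parameter $\rho_i=\rho/(2(I+1))$ and
\[\xi=\frac\alpha{160(I+1)},\qquad\eta_i=\frac\xi{\pi_i}\le\frac12,\qquad\kappa=\frac1{2\sigma^2}+\log\frac8\tau .\]
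The prior draws $w\sim\cN(0,\sigma^2\mathrm{Id})$, draws $\omega$ uniformly from $[-2,2]$, and outputs one of the four functions $\pm\one_{A_i^\pm(w,\omega)}$ uniformly at random. The number of records required is
\[\frac{20\kappa\sqrt{L_i\pi_i}}{\sqrt{\rho_i}\,\xi^2}=O\left(\frac{\log^7(1/(\alpha\gamma))}{\gamma^3\alpha^2\sqrt\rho}\right),\]
because $L_i\pi_i\le8\log(3/\tau)/\tau^2$. Let $\nu_i$ be the output and let $e_i\ge0$ be its error, so that $\E e_i\le\xi$. Define $H$ by the right side of \eqref{eq:ideal}, with $\nu_i$ in place of $\mu$ in the $i$th term. The whole algorithm is $\rho$-zCDP.

Assume $\mathcal E$, and fix a query and $A\in\{A_i^+,A_i^-\}$. With $(w,\omega)$ distributed as in \eqref{eq:ideal}, the laws of $\one_A$ and $-\one_A$ have relative entropy at most
\[\frac{|v|^2}{2\sigma^2}+\log\frac2\tau+\log4\le\kappa\]
with respect to the prior. So $a=\E_{w,\omega}\mu(A)$ and $b=\E_{w,\omega}\nu_i(A)$ satisfy $|a-b|\le e_i+\eta_ib$. This gives $b\le2(a+e_i)$. Since $a\le\pi_i$, we get $|a-b|\le2e_i+2\xi$. Thus, on $\mathcal E$,
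\[\sup_{v,\theta}|H(v,\theta)-H^*(v,\theta)|\le4\sum_{i=0}^I(e_i+\xi).\]
The right side has expectation at most $\alpha/20$, so it is at most $\alpha/2$ with probability at least $0.9$. By Lemma~\ref{lem:ideal}, $H$ is $(\alpha,\gamma)$-accurate with probability at least $0.8$.
\end{proof}

\subsection{Lower bound}

Assume the hypotheses of Theorem~\ref{thm:margin}(b), and let $H$ be the output of a successful algorithm. We prove the two terms separately, using the dataset of Section~\ref{sec:fp}. Together they give part (b).

\begin{lemma}
We have $n=\Omega(\sqrt d/(\gamma^2\alpha\eps))$.
\end{lemma}

\begin{proof}
Take $D=\lfloor(d-1)/2\rfloor>10^4$ and $N_0=\lfloor c_1^2/(96\gamma^2)\rfloor$, so that $1\le N_0\le D$. Set
\[N=B=\min(N_0,n),\qquad K=1,\qquad m=\Big\lceil\frac{4\alpha n}{c_1N}\Big\rceil,\]
and let the labels be the standard basis vectors. Either $m=1$ or $m\le8\alpha n/(c_1N)$, so $Nm\le n$ for $\alpha\le c_1/8$. Also $\gamma/s=\gamma\sqrt{6N}\le c_1/4$.

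Since $g(r')=\int_{-1/2}^{3/2}g'(r)\one[r'\ge r]\,dr$, we estimate \eqref{eq:F} by
\[\hat F(a,u)=\frac nm\int_{-1/2}^{3/2}g'(r)\,H(v(a,u),sr)\,dr .\]
If $H$ is accurate, then $H(v,sr)$ is within $\alpha+\mu(|\ip vx-sr|\le\gamma)$ of $\mu(\ip vx\ge sr)$. By \eqref{eq:embed}, the point $x_0$ is in none of these slabs. Each other point is in the slab for a set of $r$ of length at most $2\gamma/s$. Hence
\[|\hat F(a,u)-F(a,u)|\le\frac{2\alpha n}m+\frac{2N\gamma}s\le c_1N .\]
Proposition~\ref{prop:attack} gives $m\ge\sqrt D/(100\eps)>1$. So $n\ge c_1Nm/(8\alpha)>N$, which forces $N=N_0$. The claim follows.
\end{proof}

\begin{lemma}
We have $n=\Omega\big(1/(\gamma^3\alpha^2\eps\log^{7/2}(1/\alpha))\big)$.
\end{lemma}

\begin{proof}
Set
\[k=\lceil6\log_2(1/\alpha)\rceil,\qquad b=\Big\lfloor\frac1{50(k+1)\gamma^2}\Big\rfloor,\qquad M=\Big\lfloor\frac1{(700(k+2)\alpha)^2}\Big\rfloor .\]
Our assumptions give $M\ge1$, $b>10^4$ and $b\ge2k$. So $\binom bk\ge2^k\ge M^3$, and we may take $Y$ from Proposition~\ref{prop:sidon}. Let $N=\min(bM,n)$ and $m=\lfloor n/N\rfloor$, so that $n\le2Nm$. Choose as labels any $N$ of the vectors $(e_h,y)$ with $h\le b$ and $y\in Y$, where $e_h$ is a standard basis vector. Thus $B=2b$ and $K=k+1$, and we take $D=b$. Note that $1+B+D\le d$ and $\gamma<s/2$.

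Let $u=\pm e_l/2$ and $v=v(a,u)$. By \eqref{eq:embed}, $\ip vx/s$ is a half-integer or is at most $-\sqrt2$ for every data point. So the halfspaces $(v,sr)$ with $r=0,\dots,K$ have empty margins. At all these values, $g$ agrees with $\sum_{r=0}^K(-1)^r\one[\,\cdot\ge r]$. An accurate $H$ therefore determines $F(a,u)$ to within $(K+1)\alpha n/m$, and it determines
\[F(a,e_l/2)-F(a,-e_l/2)=\sum_j\chi_j(a)\bar z_{j,l}\]
to within $4(k+2)\alpha N$, for all $a$ and $l$. For each $l$, choose $(\hat z_{j,l})_j\in\R^N$ consistent with these estimates for all $a$, or zero if there is no such vector.

Suppose $H$ is accurate. Fix $l$ and put $\Delta_j=\hat z_{j,l}-\bar z_{j,l}$. Then $|\sum_j\chi_j(a)\Delta_j|\le8(k+2)\alpha N$ for all $a$. Let $\Delta^{(h)}\in\R^Y$ hold the entries whose labels begin with $e_h$, with zeros for unused labels. Maximize over the first $b$ bits of $a$ and average over the last $b$ bits. Proposition~\ref{prop:sidon} gives $\sum_h|\Delta^{(h)}|\le8\sqrt3(k+2)\alpha N$. Hence
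\[\|\Delta\|_1\le\sqrt M\sum_h|\Delta^{(h)}|\le N/50 .\]

Let $W_{j,l}=\operatorname{sign}(\hat z_{j,l})/\sqrt{ND}$, with $\operatorname{sign}(0)=1$. The quantity $\sqrt{ND}\sum_j\ip{W_j}{\bar z_j}$ is at least $\|\bar z\|_1-ND/25$ when $H$ is accurate, and is always at least $-\|\bar z\|_1$. Since $\E|\bar z_{j,l}|\ge\E|p_{j,l}|=1/2$,
\[\E\sum_j\ip{W_j}{\bar z_j}\ge\Big(\frac16-\frac1{25}\Big)\sqrt{ND}\ge\frac{\sqrt{ND}}{15}.\]
Lemma~\ref{lem:fp} gives $m\ge\sqrt b/(100\eps)>1$. Thus $N=bM$ and $n\ge b^{3/2}M/(100\eps)$.
\end{proof}

\section{Private Synthetic Data in Max-Sliced Wasserstein Distance}\label{sec:msw}

We now state and prove the formal version of Theorem~\ref{thm:msw-informal}.

\begin{theorem}\label{thm:msw}
Let $\alpha,\delta\in(0,\frac12]$ and $\eps\in(0,1]$.
\begin{enumerate}
\item[(a)] If $n\ge C\sqrt{d\log(1/\delta)}\,\log^3(1/\alpha)/(\alpha^2\eps)$, there is an $(\eps,\delta)$-DP algorithm that, on every dataset in $\B^n$, outputs a finitely supported distribution $\nu$ on $\B$ with $\MSW(\mu,\nu)\le\alpha$ with probability at least $2/3$.
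\item[(b)] Suppose that $\alpha\le c$, $d\ge C\log(1/\alpha)$ and $\delta\le1/(200n)$. Let $D=\lfloor(d-1)/2\rfloor$, and let $k$ be the least integer with $\binom Dk\ge\alpha^{-2}$. Suppose an $(\eps,\delta)$-DP algorithm, on every dataset in $\B^n$ and with probability at least $2/3$, estimates $\int f(\ip vx)\,d\mu$ to error $\alpha$ for all $v\in\B$ and all $1$-Lipschitz $f$. Then
\[n\ge\frac{c\sqrt d}{k\alpha^2\eps}.\]
If it does so only for the functions $f(r)=(r-\theta)_+$ with $|\theta|\le1$, then $n\ge c\sqrt d/(k^3\alpha^2\eps)$.
\end{enumerate}
\end{theorem}

Since $\binom Dk\ge(D/k)^k$, we have $k\le\lceil2\log_2(1/\alpha)\rceil$. Moreover, $k$ is bounded by a constant whenever $1/\alpha$ is polynomial in $d$.

\subsection{Upper bound}

Let $J=\lceil\log_2(10/\alpha)\rceil$. For $x\in\B$, let $\tilde x=(x,\sqrt{1-|x|^2})$, a unit vector in $\R^{d+1}$. For $0\le j\le J$, consider the queries
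\[q_{w,\theta,\psi}(x)=\psi\big(\lfloor\ip w{\tilde x}+\theta\rfloor\bmod2^{j+2}\big),\]
where $w\in\R^{d+1}$, $\theta\in[0,1]$ and $\psi:\mathbb Z/2^{j+2}\mathbb Z\to\{\pm1\}$. Under the prior $P_j$, these parameters are independent, $w$ is standard Gaussian, and $\theta$ and $\psi$ are uniform. For a signed measure $\lambda$, let
\[\|\lambda\|_j=\sup_{P:\,\KL(P\|P_j)\le4^{j+1}}\E_{q\sim P}\,q(\lambda).\]
This is a seminorm, because $P_j$ is invariant under $q\mapsto-q$. These seminorms control all Lipschitz ridge functions.

\begin{lemma}\label{lem:chain}
For all distributions $\mu,\nu$ on $\B$,
\[\MSW(\mu,\nu)\le4\cdot2^{-J}+3\sum_{j=0}^J2^{-j}\|\mu-\nu\|_j .\]
\end{lemma}

\begin{proof}
Fix $v\in\B$ and a $1$-Lipschitz $f$ on $[-1,1]$ with $f(0)=0$. By reflection, extend $f$ to a $4$-periodic $1$-Lipschitz function with $|f|\le1$. Let $\zeta$ be the sum of a standard Gaussian and an independent uniform variable on $[-\frac12,\frac12]$, so that $\E|\zeta|\le\sqrt{13/12}$. Define commuting operators $G_jh(r)=\E h(r+2^{-j}\zeta)$. They preserve periodicity and do not increase Lipschitz constants or sup norms. If $h$ is $1$-Lipschitz, then $\|h-G_jh\|_\infty\le1.5\cdot2^{-j}$.

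Put $f_{J+1}=f$ and $f_j=G_jf_{j+1}$. Let $g_0=f_1$, and let $g_j=f_{j+1}-G_{j-1}f_{j+1}$ for $1\le j\le J$. Then $G_0g_0=f_0$ and $G_jg_j=f_j-f_{j-1}$. Hence
\begin{equation}\label{eq:decomp}
f=(f-f_J)+\sum_{j=0}^JG_jg_j,\qquad\|f-f_J\|_\infty\le2\cdot2^{-J},\qquad\|g_j\|_\infty\le3\cdot2^{-j}.
\end{equation}

Fix $j$ and define a distribution $P$ as follows. Draw $w\sim\cN((2^jv,0),\mathrm{Id})$ and a uniform $\theta$. Given $\theta$, draw the signs $\psi(l)$ independently, with means
\[\frac{2^j}3\,g_j\big(2^{-j}(l-\theta+\tfrac12)\big).\]
These means lie in $[-1,1]$, and they depend only on $l\bmod2^{j+2}$. We have
\[\KL(P\|P_j)\le4^j/2+2^{j+2}\log2\le4^{j+1}.\]
Since $\tilde x$ is a unit vector, $\ip w{\tilde x}$ has law $\cN(2^j\ip vx,1)$. For every real $r$, the variable $\lfloor r+\theta\rfloor-\theta+\frac12-r$ is uniform on $[-\frac12,\frac12]$. Therefore
\[\E_{q\sim P}\,q(x)=\frac{2^j}3\,(G_jg_j)(\ip vx)\qquad\text{for all }x\in\B .\]
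So the $j$th term of \eqref{eq:decomp} contributes at most $3\cdot2^{-j}\|\mu-\nu\|_j$. The term $f-f_J$ contributes at most $4\cdot2^{-J}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:msw}(a)]
Round the data to a $2^{-J}$-net $\cX\subset\B$ with $\log|\cX|\le d(J+2)$. The rounded empirical distribution $\mu'$ has $\MSW(\mu,\mu')\le2^{-J}$. Let $\rho=\eps^2/(16\log(1/\delta))$. For each $j$, run Lemma~\ref{lem:mw} with prior $P_j$, privacy parameter $\rho/(J+1)$, and
\[\kappa=4^{j+1},\qquad\eta=\xi=\xi_j:=\frac{2^j\alpha}{72(J+1)}\le1 .\]
The number of records required is
\[\frac{20\cdot4^{j+1}\sqrt{d(J+2)(J+1)}}{\sqrt\rho\,\xi_j^2}=O\Big(\frac{\sqrt d\,J^3}{\alpha^2\sqrt\rho}\Big)\]
for every $j$. As $q^2=1$, the output $\nu_j$ satisfies $\E\|\mu'-\nu_j\|_j\le2\xi_j$.

Release a distribution $\nu$ on $\cX$ that minimizes $\sum_j2^{-j}\|\nu-\nu_j\|_j$. This is post-processing, so the algorithm is $\rho$-zCDP. Since $\mu'$ is a candidate in the minimization, the triangle inequality gives
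\[\E\Big[3\sum_j2^{-j}\|\mu'-\nu\|_j\Big]\le6\sum_j2^{-j}\,\E\|\mu'-\nu_j\|_j\le\alpha/6 .\]
By Markov's inequality and Lemma~\ref{lem:chain}, with probability at least $2/3$ we have $\MSW(\mu,\nu)\le5\cdot2^{-J}+\alpha/2\le\alpha$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:msw}(b)]
Let $N_0=\lfloor c_1^2/(24k\alpha^2)\rfloor\ge1$, $N=\min(N_0,n)$ and $m=\lfloor n/N\rfloor$. Use the dataset of Section~\ref{sec:fp} with $B=\min(N,D)$. If $N\le D$, take $K=1$. Otherwise take $K=k$; there are enough labels because $N\le\alpha^{-2}\le\binom Dk$.

The function $r\mapsto s\,g(r/s)$ is $1$-Lipschitz. By \eqref{eq:F}, the algorithm therefore estimates every $F(a,u)$ to within
\[\frac{n\alpha}{ms}\le2N\alpha\sqrt{6KB}\le c_1\sqrt{NB}=c_1\min(N,\sqrt{ND}).\]
Proposition~\ref{prop:attack} gives $m\ge\sqrt D/(100\eps)$, which exceeds $1$ since $D>10^4$. Thus $N=N_0$ and $n\ge N_0\sqrt D/(100\eps)$.

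For the last claim, $s\,g(r/s)$ is a linear combination of the functions $(r-s(l-\frac12))_+$ for $0\le l\le K+1$. The absolute values of the coefficients sum to $2K+2\le4k$. So the same argument applies with $N_0=\lfloor c_1^2/(24k(4k\alpha)^2)\rfloor$.
\end{proof}

\appendix
\section{Omitted Proofs}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:mw}]
Let $Q_0$ be the equal mixture of $P_0$ and the point mass at the zero function. Set
\[T=\Big\lceil\frac{2L}{\eta\xi}\Big\rceil\le\frac{3L}{\eta\xi},\qquad\eps_0=\sqrt{2\rho/T},\qquad\beta=\eps_0n/4 .\]
Start with the uniform distribution $\nu_1$. In round $t$, let $u_t(q)=q(\mu)-q(\nu_t)-\eta q^2(\nu_t)$. Sample $q_t$ from the distribution $Q_t$ with density proportional to $e^{\beta u_t}$ with respect to $Q_0$. Then set $\nu_{t+1}(x)\propto\nu_t(x)e^{\eta q_t(x)}$. The output is $\nu=\frac1T\sum_{t\le T}\nu_t$.

The score $u_t$ has sensitivity at most $2/n$, so each round is an $(\eps_0,0)$-DP exponential mechanism~\cite{MT07}. By Lemma~\ref{lem:zcdp}, the algorithm is $\rho$-zCDP.

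For every $P$, the Gibbs variational principle gives
\[\E_{Q_t}u_t\ge\frac1\beta\log\E_{Q_0}e^{\beta u_t}\ge\E_Pu_t-\frac{\KL(P\|Q_0)}\beta .\]
We have $\KL(P\|Q_0)\le\kappa+\log2\le2\kappa$ for each $P$ in the definition of $\err$, and also for the point mass at zero. Hence $\E_{Q_t}u_t\ge\err(\mu,\nu_t)-2\kappa/\beta$.

Next, $e^y\le1+y+y^2$ for $|y|\le1$. So the logarithm of the normalizing constant in the $t$th update is at most $\eta q_t(\nu_t)+\eta^2q_t^2(\nu_t)$. For every $x$,
\[0\ge\log\nu_{T+1}(x)\ge-L+\eta\sum_t\big(q_t(x)-q_t(\nu_t)-\eta q_t^2(\nu_t)\big).\]
Averaging over $x\sim\mu$ gives $\sum_tu_t(q_t)\le L/\eta$. Finally, $\err(\mu,\cdot)$ is convex, so
\[\E\err(\mu,\nu)\le\frac L{\eta T}+\frac{2\kappa}\beta\le\frac\xi2+\frac{8\kappa}n\sqrt{\frac{3L}{2\rho\eta\xi}}\le\xi .\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Integrating the tail probabilities over $[0,b]$ gives $\E T_+\le e^\eps\E T'_++\delta b$ and $\E T_-\ge e^{-\eps}\E T'_--\delta b$. Subtract, and use $1-e^{-\eps}\le e^\eps-1\le2\eps$.
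\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mgf}]
The variable $\ip uz$ is symmetric, and its even moments are at most those of a standard Gaussian $Z$. Since $\varphi$ is odd,
\[\E e^{\lambda\varphi(\ip uz)}=\E\cosh\big(\lambda\varphi(\ip uz)\big)\le\E\cosh(\lambda Z^2)=\frac{(1-2\lambda)^{-1/2}+(1+2\lambda)^{-1/2}}2 .\]
The last expression is an even power series in $\lambda$ with nonnegative coefficients and constant term $1$. It is below $9/8$ at $\lambda=1/4$. So it is at most $1+2\lambda^2$ on $[0,1/4]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sidon}]
Choose the vectors greedily, each time avoiding all sums modulo $2$ of three earlier vectors, with repetition allowed. Fewer than $M^3$ vectors are ever excluded. The chosen vectors are distinct, and four of them sum to zero only if they are equal in pairs. So $f(a)=\sum_y\Delta_y(-1)^{\ip ay}$ has $\E f^2=|\Delta|^2$ and $\E f^4\le3|\Delta|^4$. For $\Delta\ne0$, H\"older's inequality gives $\E|f|\ge(\E f^2)^{3/2}/(\E f^4)^{1/2}\ge|\Delta|/\sqrt3$.
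\end{proof}

\end{document}
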